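\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\bf\Large Gravitational waves from a weak generative phase transition: the sound of the full bubble network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A phase transition which generates the baryon and dark matter asymmetries favours subsonic bubble walls. Its gravitational wave signal is usually estimated from the flow around an isolated bubble. We instead solve the fluid equations for the whole network of colliding bubbles, exactly at leading order in the transition strength $\alpha$, for wall velocities $v_w$ away from the sound speed. The kinetic energy is algebraic for detonations and a single explicit integral for deflagrations. The acoustic gravitational wave spectrum follows with no fitted parameter. For slow walls it scales as $\alpha^4v_w^6$, and its peak frequency is independent of $v_w$. The sound shell model reproduces the kinetic energy of detonations, but overestimates that of slow deflagrations by a factor growing as $v_w^{-3}$.
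\end{abstract}

\tableofcontents

\section{Introduction}

The similar densities of baryons and dark matter suggest that both are relics of one particle--antiparticle asymmetry~\cite{PV}. Such an asymmetry can arise at the bubble walls of a first order transition in a new gauge sector, as in the model of Petraki, Trodden and Volkas~\cite{PTV}. Baldes~\cite{Baldes} calculated the gravitational wave signal of this generative transition. He found a region within reach of BBO and a small region within reach of LISA. The calculation combined a fit to simulations~\cite{Hindmarsh15,LISA15} with the efficiency factor of a single bubble~\cite{Espinosa}, and the scan set $v_w$ equal to the sound speed as an optimistic choice. Asymmetry generation favours slower walls, although it does not strictly require them~\cite{CK}. The signal is therefore needed as a function of $v_w$.

The acoustic source, first estimated by Hogan~\cite{Hogan}, has since been studied in much more detail. On the analytic side, the standard tool is the sound shell model~\cite{SSM1,SSM2}, together with its refinements~\cite{Cai,RoperPol,Sharma,Midiri}. These work with the self-similar flows of isolated bubbles. In the standard version each flow is released as a free wave at a collision time drawn from a distribution. The model does well for detonations, but its authors found that it overpredicts deflagrations~\cite{SSM2}.

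On the numerical side, Higgsless simulations~\cite{Higgsless1,Higgsless2} prescribe the pattern of growing bubbles and evolve the fluid through the collisions. They show that the kinetic energy left behind differs from the single bubble value, and it has so far had to be measured in the simulation. Linear acoustic equations driven by a colliding scalar field have recently been studied in~\cite{Chen}.

Here we solve the weak limit of the Higgsless problem analytically. At first order in $\alpha$ the fluid is driven linearly by the indicator function of the broken phase. The sound spectrum is then a Fourier transform of the two-point function of this indicator, as in the theory of aerodynamic sound~\cite{Lighthill}. That two-point function is known from the theory of nucleation and growth~\cite{Kolmogorov,Sekimoto}, and Jinno and Takimoto used it for the envelope approximation~\cite{JT}. It includes every collision, so no collision time has to be modelled.

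The ingredients are thus known. To our knowledge the results are not: the sound spectrum~(\ref{eq:j}), the kinetic energies~(\ref{eq:Jdet}) and~(\ref{eq:Jdef}), the gravitational wave spectrum~(\ref{eq:gw}) and the slow wall law~(\ref{eq:slowgw}).

In section~2 we recall the model and state our assumptions. Section~3 contains the main calculation. In section~4 we show that the slow wall scaling survives the suppression of nucleation by reheating. We then discuss the results and their limits.

\section{Review of the model}

The generative sector of~\cite{PTV} has an $SU(2)_G$ gauge group, broken by a doublet $\phi$ which gives mass to chiral fermions. CP violation at the walls biases the $SU(2)_G$ sphalerons, and Yukawa couplings share the resulting charge between the visible and dark sectors. The plasma has $g_*=165$ relativistic degrees of freedom. The potential studied in~\cite{Baldes} is
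\be
V_G=\frac{\mu_\phi^2}{2}\phi^2+\frac{\lambda_\phi}{4}\phi^4+\frac{\phi^6}{8\Lambda_\phi^2}.
\ee

The model enters below only through the nucleation temperature $T_n$, the transition rate $\beta/H$, the wall velocity and the strength
\be
\alpha\equiv\frac{\Delta(e-3p)}{3w}.
\ee
Here $e$, $p$ and $w=e+p$ are the energy density, pressure and enthalpy, and $\Delta$ denotes the symmetric minus the broken phase value at $T_n$. In the bag model this is the ratio $\rho_{\rm vac}/\rho_{\rm rad}$ used in~\cite{Baldes}. We have $e-3p=(4-T\partial_T)V_{\rm eff}$. At the broken minimum $\phi_n$, the terms of $V_{\rm eff}$ with no scale other than $\phi$ and $T$ drop out of this combination. Up to loop corrections this leaves
\be
\alpha=\frac{\phi_n^2}{22\pi^2T_n^4}\left(\frac{\phi_n^4}{4\Lambda_\phi^2}-\mu_\phi^2\right).
\label{eq:alpha}
\ee
The large denominator makes $\alpha$ a natural expansion parameter.

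We write $c=1/\sqrt3$ for the sound speed and define
\be
s\equiv\frac{v_w}{c},\qquad b\equiv\alpha\,\frac{\beta}{H}.
\ee
Our assumptions are the following.
\begin{enumerate}
\item[(i)] Bubbles nucleate independently at a rate proportional to $e^{\beta t}$, with $\beta\gg H$. Their walls are thin and spherical and share a constant speed $v_w$. This is also the setting of~\cite{Higgsless1,Higgsless2}.
\item[(ii)] The transition is weak, $\alpha\ll1$ and $\alpha\ll(1-s)^2$. The second condition makes the fluid velocity at the wall small compared with $|v_w-c|$. It excludes hybrids and a narrow window around $v_w=c$.
\item[(iii)] For deflagrations, $b\ll1$, so that heating ahead of the walls does not change the nucleation rate. Section~4 relaxes this for slow walls. Detonations do not heat the symmetric phase.
\end{enumerate}
All three hold in the limit $\alpha\to0$ at fixed $s\neq1$ and fixed large $\beta/H$.

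\section{Phase transition and gravitational wave signal}

\subsection{The fluid equations}

Let $\psi(t,\mathbf x)$ equal one in the broken phase and zero in the symmetric phase. Let $\mathbf u$ be the fluid velocity and $\lambda=\delta e/w$ the perturbation of the total energy density. From the definition of $\alpha$, the pressure perturbation is $\delta p=c^2w(\lambda+3\alpha\psi)$ at first order. The enthalpy jump is itself of first order, since $\Delta w=3\alpha w+4\Delta p\le3\alpha w$. Energy and momentum conservation therefore give
\be
\partial_t\lambda+\nabla\cdot\mathbf u=0,\qquad
\partial_t\mathbf u+c^2\nabla\lambda=-3\alpha c^2\nabla\psi .
\label{eq:fluid}
\ee
These hold as distributions, so they contain the matching conditions at the walls. For another constant sound speed, sections~3.1--3.4 apply with $e-p/c^2$ in place of $e-3p$~\cite{Giese}.

The fluid starts at rest, so the flow is longitudinal, $\mathbf u_{\mathbf q}=\hat{\mathbf q}\,U_{\mathbf q}$. The combinations $a_\pm=U_{\mathbf q}\pm c\lambda_{\mathbf q}$ obey $\dot a_\pm\pm icq\,a_\pm=-3i\alpha c^2q\,\psi_{\mathbf q}$, and hence
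\be
a_\pm(t)=-3i\alpha c^2q\,e^{\mp icqt}\int_{-\infty}^t dt'\,e^{\pm icqt'}\psi_{\mathbf q}(t').
\label{eq:amp}
\ee
For $\mathbf q\ne0$ the integral stops changing once the transition is complete. The time average of $|U_{\mathbf q}|^2$ is then $(|a_+|^2+|a_-|^2)/4$. Define the velocity spectrum by $\langle\mathbf u^2\rangle=\int d^3q\,P(q)/(2\pi)^3$. We obtain
\be
P(q)=\frac92\alpha^2c^4q^2\int dt_1\,dt_2\,d^3r\;e^{icq(t_1-t_2)-i\mathbf q\cdot\mathbf r}\,
\langle\psi(t_1,\mathbf r)\,\psi(t_2,\mathbf 0)\rangle_c ,
\label{eq:P}
\ee
where the subscript denotes the connected correlator. This holds for any statistically homogeneous and isotropic pattern of bubbles.

\subsection{Bubble statistics}

We now measure times in units of $1/\beta$ and lengths in units of $v_w/\beta$, and choose the origin of time so that the nucleation rate is $e^t/8\pi$. A point is in the symmetric phase if nothing has nucleated in its past cone, which at time $t$ has probability $\exp(-e^t)$. Nucleations inside existing bubbles may be included, since they do not change $\psi$.

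Take two points a distance $\rho$ apart, at times $\bar t\pm t/2$. Write the expected number of nucleations common to their past cones as $e^{\bar t}W(t,\rho)$. If $\rho\le|t|$, one cone contains the other. If $\rho>|t|$, the two cones at time $\bar t-\rho/2-z$ overlap in a lens of volume $4\pi z^3/3+\pi z^2(\rho^2-t^2)/\rho$. Integrating over $z>0$ against the rate reproduces the result of~\cite{JT},
\be
W(t,\rho)=\begin{cases}
e^{-|t|/2}, & \rho\le|t|,\\[3pt]
e^{-\rho/2}\left(1+\dfrac{\rho^2-t^2}{4\rho}\right), & \rho>|t|.
\end{cases}
\label{eq:W}
\ee
The union of the cones contains on average $e^{\bar t}A$ nucleations, where $A\equiv2\cosh(t/2)-W$. Therefore
\be
\langle\psi\psi\rangle_c=\exp(-e^{\bar t}A)-\exp\!\big(-2e^{\bar t}\cosh(t/2)\big).
\ee
The phase in eq.~(\ref{eq:P}) does not depend on $\bar t$, and the integral over $\bar t$ is of Frullani type:
\be
G(t,\rho)\equiv\int d\bar t\,\langle\psi\psi\rangle_c=\ln\frac{2\cosh(t/2)}{A(t,\rho)} .
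\label{eq:G}
\ee
This function is even in $t$ and decays exponentially in all directions. For $\rho\le|t|$ it equals $\ln(1+e^{-|t|})$.

\subsection{Sound spectrum}

Let $\hat G(\omega,\ell)$ be the Fourier transform of $G$ at frequency $\omega$ and wavenumber $\ell$. It is non-negative, being a power spectrum. A sound wave of physical wavenumber $q$ has $\omega=cq/\beta$ and $\ell=s\omega$. Equation~(\ref{eq:P}) becomes
\be
\frac{d\langle\mathbf u^2\rangle}{d\omega}=\frac92\alpha^2c^2\,j(\omega),\qquad
j(\omega)=\frac{s^3}{2\pi^2}\,\omega^4\,\hat G(\omega,s\omega).
\label{eq:j}
\ee
One function, with no parameters, thus gives the spectrum at every wall velocity.

It is useful to write $j$ as the transform of a single integral. With the wavevector along the third axis, we have $\hat G(\omega,s\omega)=\int d\tau\,e^{i\omega\tau}g_s(\tau)$, where
\be
g_s(\tau)=\int d^3\rho\;G(\tau+s\rho_3,\rho)=\frac{2\pi}{s}\int_0^\infty\rho\,d\rho\int_{\tau-s\rho}^{\tau+s\rho}dt\,G(t,\rho).
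\ee
Since $G$ is even,
\be
g_s'(\tau)=\frac{2\pi}{s}\big[\Phi(\tau)-\Phi(-\tau)\big],\qquad
\Phi(\tau)\equiv\int_0^\infty d\rho\,\rho\,G(s\rho+\tau,\rho).
\label{eq:Phi}
\ee
The factor $\omega^4$ in eq.~(\ref{eq:j}) acts as four derivatives on $g_s$, so
\be
j(\omega)=\frac1\pi\int d\tau\,e^{i\omega\tau}\,\mathcal C(\tau),\qquad
\mathcal C(\tau)=s^2\big[\Phi'''(\tau)+\Phi'''(-\tau)\big].
\label{eq:C}
\ee

Some care is needed at the cone $|t|=\rho$. From eq.~(\ref{eq:W}), $W$ and $\partial_tW$ are continuous there. The second derivative $\partial_t^2W$ is larger inside the cone than outside by $e^{-\rho/2}(\rho+2)/4\rho$. On the cone $A=e^{\rho/2}$, so $\partial_t^2G$ jumps by $e^{-\rho}(\rho+2)/4\rho$. Writing $G_{ttt}$ for the ordinary third derivative off the cone, we find
\begin{align}
\Phi'''(\tau)={}&\int_0^\infty d\rho\,\rho\,G_{ttt}(s\rho+\tau,\rho)\nonumber\\
&+\int_0^\infty d\rho\,\frac{\rho+2}{4}\,e^{-\rho}\Big[\delta\big(\tau-(1-s)\rho\big)-\delta\big(\tau+(1+s)\rho\big)\Big].
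\label{eq:Phi3}
\end{align}
Near the origin $A\ge1$, $\partial_tA$ and $\partial_t^3A$ are bounded, and $\partial_t^2A=\mathcal O(1/\rho)$. Hence $\rho\,G_{ttt}$ is bounded, and it decays exponentially at large distance. By dominated convergence the first line of eq.~(\ref{eq:Phi3}) is continuous in $\tau$ for $s\neq1$. The second line has one-sided limits at $\tau=0$. It follows that $\mathcal C$ is continuous and integrable.

At low frequency $j\simeq s^3\hat G(0,0)\,\omega^4/2\pi^2$. At high frequency we show in appendix~B that
\be
j\simeq\frac{s^3D(s)}{2\pi\omega^2},\qquad
D(s)=\frac{4}{(1-s^2)^2}+\frac{6}{1-s^2}+\frac3s\ln\left|\frac{1+s}{1-s}\right| .
\label{eq:tail}
\ee
Both exponents agree with those of the sound shell model~\cite{SSM2}.

\subsection{Kinetic energy}

Define $J(s)=\int_0^\infty j\,d\omega$. The efficiency factor of the whole network is then
\be
\kappa\equiv\frac{w\langle\mathbf u^2\rangle}{\alpha\rho_{\rm rad}}=2\alpha J(s),
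\ee
where the last step uses $c^2=1/3$. The function $\mathcal C$ is continuous and integrable and its transform is non-negative, so Fourier inversion applies:
\be
J=\mathcal C(0)=s^2\big[\Phi'''(0^+)+\Phi'''(0^-)\big].
\ee
The delta functions in eq.~(\ref{eq:Phi3}) contribute $\frac12\big[|1-s|^{-1}-(1+s)^{-1}\big]$ to the bracket. Thus
\be
J(s)=\frac{s^2}{2}\left(\frac1{|1-s|}-\frac1{1+s}\right)+2s^2\int_0^\infty d\rho\,\rho\,G_{ttt}(s\rho,\rho).
\label{eq:Jgen}
\ee

For a detonation, the line $t=s\rho$ lies in the region where $G=\ln(1+e^{-t})$. Integration by parts shows that the integral equals $-1/2s^2$, which gives
\be
J=\frac1{s^2-1},\qquad \kappa=\frac{2\alpha}{3v_w^2-1}\qquad(s>1).
\label{eq:Jdet}
\ee
Appendix~A confirms this by an independent energy argument.

For a deflagration, the numerator in eq.~(\ref{eq:G}) contributes $-1/2s^2$ to the integral in the same way. The denominator gives the rest:
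\be
J=\frac{s^3}{1-s^2}-1+2s^2\int_0^\infty d\rho\,\rho\left(\frac{3A_1A_2}{A_0^2}-\frac{A_3}{A_0}-\frac{2A_1^3}{A_0^3}\right)\qquad(s<1).
\label{eq:Jdef}
\ee
Here $A_n$ is $\partial_t^nA$ evaluated at $t=s\rho$,
\begin{align}
A_0&=2\cosh\frac{s\rho}2-e^{-\rho/2}\Big(1+\frac{1-s^2}{4}\rho\Big), &
A_1&=\sinh\frac{s\rho}2+\frac s2e^{-\rho/2},\nonumber\\
A_2&=\frac12\cosh\frac{s\rho}2+\frac{e^{-\rho/2}}{2\rho}, &
A_3&=\frac14\sinh\frac{s\rho}2 .
\end{align}
At $s=1$ the integrand is $(\rho/2+3/4)e^{-\rho}$ and the integral is $5/4$. Hence $J=1/(1-s^2)+\mathcal O(1-s)$ just below the sound speed.

We compare these results with the two estimates in common use. At the same order in $\alpha$, the kinetic energy of a single bubble~\cite{Espinosa} and the sound shell model~\cite{SSM2} give (appendix~A)
\be
J_{\rm single}=\frac{2s^2(3+s)}{|1-s|(1+s)^4},\qquad J_{\rm shell}=\frac1{|1-s^2|}.
\label{eq:old}
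\ee
Some values are listed in table~\ref{tab}. The sound shell model has the exact energy for detonations, and becomes accurate for deflagrations near the sound speed. For slow walls it fails, and at $s=0.1$ it is too large by a factor of about fifty. The single bubble estimate is within about ten percent at $s=0.5$ and $0.75$. It is too large for slow walls, and at $v_w=1$ it gives $\kappa=1.39\alpha$ instead of $\kappa=\alpha$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c||c|c|c||c|c|}
\hline
$s$ & $v_w$ & $J$ & $J_{\rm single}$ & $J_{\rm shell}$ & $L$ & $\frac{4\pi}9J^{3/2}L^{1/2}$\\
\hline\hline
0.1 & 0.058 & 0.018 & 0.047 & 1.01 & 0.012 & $3.7\times10^{-4}$\\
0.25 & 0.14 & 0.17 & 0.22 & 1.07 & 0.13 & 0.036\\
0.5 & 0.29 & 0.71 & 0.69 & 1.33 & 0.57 & 0.64\\
0.75 & 0.43 & 2.0 & 1.80 & 2.29 & 1.1 & 4.1\\
$\sqrt3$ & 1 & $1/2$ & 0.70 & $1/2$ & $\pi^2/6$ & 0.63\\
\hline
\end{tabular}
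\end{center}
\caption{Kinetic energy of the network compared with the two standard estimates. The last two columns give the bound~(\ref{eq:bound}). The subsonic values of $J$ and $L$ were evaluated by hand from eqs.~(\ref{eq:Jdef}) and~(\ref{eq:L}) with Simpson's rule. No derivation relies on them.}
\label{tab}
\end{table}

\subsection{Gravitational wave signal}

The step from $P(q)$ to gravitational waves is standard~\cite{SSM1,SSM2}. We repeat it to fix the normalisation, and restore physical units. Set the scale factor $a$ to one at the transition. In the radiation era the sound propagates in conformal time $\eta$ as it does in flat space, and the tensor modes obey
\be
(ah_{ij})''+k^2(ah_{ij})=\frac{8H^2}{a}\,(u_iu_j)^{TT},
\ee
where $H$ is the Hubble rate at the transition. The energy fraction, referred back to that time, is $\Omega_*=\langle(ah_{ij})'(ah_{ij})'\rangle/12H^2$.

The sound field is not Gaussian. In appendix~C we show that its connected four-point function, like its non-stationary terms, does not contribute at leading order in $H/\beta$. We may therefore use the Wick contractions of the stationary part. Put $\mathbf p=\mathbf k-\mathbf q$, and let $q_\perp$ be the component of $\mathbf q$ transverse to $\mathbf k$. Then
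\be
\frac{d\Omega_*}{d\ln k}=\frac83H\Upsilon\,\frac{k^3}{2\pi^2}\int\frac{d^3q}{(2\pi)^3}\,\frac{q_\perp^4}{q^2p^2}\,P(q)P(p)\,\frac\pi2\,\delta(k-cq-cp).
\label{eq:conv}
\ee
Here $\Upsilon=H\int d\eta/a^2=1-1/a_{\rm end}$ accounts for the lifetime of the source~\cite{Guo}. Nonlinear decay sets in after a time of order $1/(\alpha\beta\sqrt J)$. For $b\sqrt J\ll1$ this exceeds the Hubble time, and $\Upsilon=1$.

On the support of the delta function we write $q,p=k(1\pm cx)/2c$ with $|x|\le1$. Then $q_\perp^2=k^2(1-c^2)(1-x^2)/4c^2$ and $d^3q=\pi qp\,d(q+p)\,dx$. Equation~(\ref{eq:j}) gives $P=9\pi^2\alpha^2c^5j(\omega)/\beta^3\omega^2$. With $y=k/\beta$ we arrive at
\be
\frac{d\Omega_*}{d\ln k}=\frac{4\pi}{9\sqrt3}\,\alpha^4\,\frac H\beta\,\Upsilon\;y\int_{-1}^1dx\,\frac{(1-x^2)^2}{(1-x^2/3)^3}\,j(\omega_+)\,j(\omega_-),
\label{eq:gw}
\ee
where $\omega_\pm=\frac y2(1\pm x/\sqrt3)$. This is the leading term as $H/\beta\to0$ at fixed $y$. It rises as $y^9$ and falls as $y^{-3}$, with the coefficient of the tail fixed by eq.~(\ref{eq:tail}). Far below the peak, terms of higher order in $H/\beta$ take over~\cite{RoperPol,Sharma}. Redshifting to the present gives
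\begin{align}
h^2\Omega_{\rm GW}&=1.6\times10^{-5}\left(\frac{100}{g_*}\right)^{1/3}\frac{d\Omega_*}{d\ln k},\nonumber\\
f&=2.6\times10^{-6}\,{\rm Hz}\;\,y\left(\frac\beta H\right)\left(\frac{T_n}{100\,{\rm GeV}}\right)\left(\frac{g_*}{100}\right)^{1/6}.
\label{eq:today}
\end{align}

The total signal has a simple upper bound. Integrate eq.~(\ref{eq:gw}) over $\ln k$ and change variables with $dy\,dx=2\sqrt3\,d\omega_+d\omega_-/(\omega_++\omega_-)$. The rational function of $x$ is at most one, and $\omega_++\omega_-\ge2\sqrt{\omega_+\omega_-}$. Together with H\"older's inequality this gives
\be
\Omega_*\le\frac{4\pi}9\,\alpha^4\frac H\beta\left(\int_0^\infty\frac{j\,d\omega}{\sqrt\omega}\right)^2
\le\frac{4\pi}9\,\alpha^4\frac H\beta\,J^{3/2}L^{1/2},
\label{eq:bound}
\ee
where $L=\int_0^\infty j\,d\omega/\omega^2$. By eq.~(\ref{eq:Phi}), $L=-s^3g_s''(0)/2\pi=-2s^2\Phi'(0)$, that is
\be
L=\begin{cases}
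2s^2\displaystyle\int_0^\infty d\rho\,\rho\left(\frac{A_1}{A_0}-\frac12\tanh\frac{s\rho}2\right), & s<1,\\[10pt]
\pi^2/6, & s>1.
\end{cases}
\label{eq:L}
\ee

\subsection{Scaling relations}

For slow walls $\hat G(\omega,s\omega)=\hat G(\omega,0)+\mathcal O(s^2)$, so the shape of the sound spectrum becomes independent of the wall velocity:
\be
j(\omega)\to s^3\sigma(\omega),\qquad\sigma(\omega)=\frac{\omega^4\hat G(\omega,0)}{2\pi^2}.
\label{eq:sigma}
\ee
In eq.~(\ref{eq:Jgen}) we expand $G_{ttt}(s\rho,\rho)$ in its first argument, in which it is odd. With $B(\rho)=2-e^{-\rho/2}(1+\rho/4)$, the result is $J=J_0s^3+\mathcal O(s^5)$, where
\be
J_0=1+\int_0^\infty d\rho\left[\frac{3\,(\rho+e^{-\rho/2})^2}{2B^2}-\frac{\rho^2}{4B}-\frac{\rho^2}4\right]\approx21.7 .
\label{eq:J0}
\ee
By contrast, $J_{\rm single}\to6s^2$ and $J_{\rm shell}\to1$.

The power $s^3$ has a simple origin. During the transition sound crosses a region containing $N\sim s^{-3}$ bubbles. Uniform conversion of that region only raises its pressure. Sound is radiated by the fluctuation of the converted fraction, of relative size $N^{-1/2}$, at the frequency $\beta$ on which this fraction changes. The flow around a slow bubble is nearly incompressible and stops when the wall stops. The sound shell model releases this flow, and the energy deficit inside the bubble, as free waves.

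Inserting eq.~(\ref{eq:sigma}) into eq.~(\ref{eq:gw}) gives
\be
\frac{d\Omega_*}{d\ln k}\to\alpha^4\,\frac H\beta\,\Upsilon\left(\frac{v_w}{c}\right)^6\mathcal F\!\left(\frac k\beta\right),
\label{eq:slowgw}
\ee
where $\mathcal F$ is a universal function. A hand evaluation (appendix~D) puts its maximum at $k\approx3\beta$, with height $\approx3\times10^2$. For the generative sector, with $g_*=165$ and $\Upsilon=1$, the peak is therefore at
\be
h^2\Omega_{\rm GW}\approx0.1\,\alpha^4v_w^6\,\frac H\beta,\qquad
f\approx9\times10^{-6}\,{\rm Hz}\left(\frac\beta H\right)\left(\frac{T_n}{100\,{\rm GeV}}\right).
\label{eq:peak}
\ee
Table~\ref{tab} indicates that this limit is useful for $s\lesssim0.1$. At larger $s$ one should use eq.~(\ref{eq:gw}).

In the same limit the formulas of~\cite{Baldes} have $\kappa\simeq5.1\,\alpha v_w^{6/5}$, a peak height proportional to $\alpha^4v_w^{17/5}$ and a peak frequency proportional to $\beta/v_w$. Relative to them, eq.~(\ref{eq:peak}) has
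\be
\frac{\Omega_{\rm peak}}{\Omega_{\rm peak}^{\rm fit}}\approx2\times10^3\,v_w^{13/5},\qquad
\frac{f_{\rm peak}}{f_{\rm peak}^{\rm fit}}\approx0.4\,v_w .
\ee
At $v_w=0.03$ the peak is about five times weaker and eighty times lower in frequency. The frequency at which the fit peaks lies far out on the $f^{-3}$ tail of the acoustic signal.

A peak frequency independent of $v_w$ also results from the prescription of~\cite{LISA19}, which replaces $v_w$ by $\max(v_w,c)$ in the bubble separation to allow for reheating. The mechanism here is different. The separation remains of order $v_w/\beta$, but it does not set the wavelength of the sound.

\section{Reheating}

Assumption~(iii) is restrictive, since $b$ need not be small even when $\alpha$ is. Heating then suppresses nucleation~\cite{AlAjmi}. For slow walls this can be included at any fixed $b$ by expanding in $N^{-1/2}\sim s^{3/2}$. We keep the leading term of this expansion and do not give an error bound.

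We still take $v_w$ to be constant, which requires $\alpha T_n\ll T_c-T_n$, with $T_c$ the critical temperature. For a thin wall action $S_3/T\approx140$, proportional to $(T_c-T)^{-2}$, this is the much weaker condition $b\ll280$.

Return to the units of section~3.2. In the symmetric phase $\delta T/T=\delta p/w=\alpha Q$, with $Q=\psi+\lambda/3\alpha$. The local nucleation rate is therefore $e^{t-bQ}/8\pi$. For a mode of wavenumber $\ell=s\omega$, eq.~(\ref{eq:fluid}) gives
\be
Q_\ell(t)=(\mathcal R_\omega\psi_\ell)(t)\equiv\psi_\ell(t)-\omega\int_{-\infty}^tdt'\,\sin[\omega(t-t')]\,\psi_\ell(t').
\ee
The mean of $Q$ is the converted fraction $F(t)$. Modes with $\omega=\mathcal O(1)$ occupy a volume $\mathcal O(s^3)$ in wavenumber space, and contribute that much to the variance of $Q$. Modes on the bubble scale have $Q_\ell\simeq\ddot\psi_\ell/\omega^2$ and contribute only $\mathcal O(s^4)$. The fluctuation $\delta Q$ is thus of order $s^{3/2}$, and is smooth on the bubble scale at that order.

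At zeroth order the rate is uniform, and
\be
F=1-e^{-I},\qquad I(t)=\frac16\int_{-\infty}^tdt'\,(t-t')^3\,e^{t'-bF(t')} .
\label{eq:mean}
\ee
At first order, the long wavelength fluctuation of $\psi$ has two parts. One is the noise $\xi$ of independent nucleation at this uniform rate, whose covariance follows from overlapping cones as in section~3.2. The other is the response of eq.~(\ref{eq:mean}) to the slowly varying factor $1-b\,\delta Q$ in the rate. Hence
\begin{align}
\psi_\ell&=\xi_\ell-b\,\mathcal K_\omega\psi_\ell,\nonumber\\
(\mathcal K_\omega f)(t)&=\frac{e^{-I(t)}}6\int_{-\infty}^tdt'\,(t-t')^3\,e^{t'-bF(t')}\,(\mathcal R_\omega f)(t').
\end{align}
This is a Volterra equation. Its kernel is damped by $e^{t'}$ at early times and by $e^{-I(t)}$ at late times, so iteration converges for every $b$.

Equation~(\ref{eq:P}) made no assumption about how bubbles nucleate. We therefore recover eq.~(\ref{eq:sigma}) with the replacement
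\be
\hat G(\omega,0)\;\to\;\lim_{\ell\to0}\frac1{\rm Vol}\left\langle\left|\int dt\,e^{i\omega t}\big[(1+b\,\mathcal K_\omega)^{-1}\xi_\ell\big](t)\right|^2\right\rangle ,
\ee
where the limit is taken at fixed $\omega$. Nothing on the right depends on $s$. Reheating thus makes $J_0$ and $\mathcal F$ functions of $b$, and so changes the numbers in eq.~(\ref{eq:peak}). The laws $J\propto v_w^3$ and $\Omega_{\rm GW}\propto v_w^6$ are unchanged, and the peak frequency remains independent of $v_w$. The expansion requires $bs^{3/2}\ll1$, which is also the condition for $\Upsilon=1$.

\section{Discussion and conclusion}

We have calculated the sound left by a weak phase transition with all bubble collisions included. The velocity spectrum is the transform of the elementary function~(\ref{eq:G}), evaluated on the sound cone. It fixes the efficiency factor and the acoustic gravitational wave spectrum with no fit to simulations and no model of the collisions. The results apply to any transition satisfying the assumptions of section~2. For the generative sector they are used with eq.~(\ref{eq:alpha}) and the values of $T_n$ and $\beta/H$ found from the critical bubble.

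The largest change is for the slow walls favoured by asymmetry generation. Their kinetic energy scales as $v_w^3$, a power which neither standard estimate reproduces. Their signal does not move to higher frequency as the wall slows down. It stays at $k\approx3\beta$ for $b\ll1$, and its amplitude falls as $v_w^6$. Forecasts which rely on a peak at $k\sim\beta/v_w$ to bring a slow transition into the BBO band should be revisited.

Several questions remain open. The expansion fails for $|1-s|\lesssim\sqrt\alpha$, which includes the choice $v_w=c$ made in~\cite{Baldes}. It does not describe the nonlinear suppression seen in strong deflagrations~\cite{Cutting}, or deflagrations with $s$ and $b$ both of order one. When $b\sqrt J\gtrsim1$, our sound spectrum is only the initial condition for a nonlinear decay. We have not calculated $v_w$ or repeated the parameter scan of~\cite{Baldes}, and we have not compared with simulation data. Equations~(\ref{eq:j}), (\ref{eq:Jdet}) and~(\ref{eq:Jdef}) are the $\alpha\to0$ limit of the problem solved by Higgsless simulations, and can be tested directly against them.

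\appendix

\section{Single bubble estimates}

Across a wall, eq.~(\ref{eq:fluid}) gives a velocity jump of magnitude $3\alpha cs/|1-s^2|$. For a single bubble, put $X=r/ct$. The self-similar solution with this jump is
\be
u=\frac{3\alpha cs^3}{(1-s^2)^2}\,\frac{|1-X^2|}{X^2}
\ee
for $X$ between $1$ and $s$, and $u=0$ elsewhere. The usual estimate is $\langle\mathbf u^2\rangle=3s^{-3}\int X^2u^2\,dX$. Using
\be
\left|\int_s^1\frac{(1-X^2)^2}{X^2}\,dX\right|=\frac{|1-s|^3(3+s)}{3s}
\ee
gives $J_{\rm single}$ in eq.~(\ref{eq:old}).

The sound shell model~\cite{SSM2} releases both $u$ and $\lambda$ as initial data for free waves, and adds the bubbles incoherently. The volumes of the bubbles at release sum to the total volume. By equipartition, $\langle\mathbf u^2\rangle$ then equals the integral of $\frac12(u^2+c^2\lambda^2)$ per unit bubble volume. From eq.~(\ref{eq:fluid}),
\be
\partial_t\,\tfrac12(\mathbf u^2+c^2\lambda^2)+\nabla\cdot(c^2\lambda\mathbf u)=-3\alpha c^2\,\mathbf u\cdot\nabla\psi .
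\ee
Inside a steadily moving wall $u$ varies linearly with $\psi$, so the source term involves the mean of the velocities on the two sides. For a single bubble the fluid is at rest on one side. The energy supplied per unit converted volume is then
\be
\frac{3\alpha c^2}{v_w}\cdot\frac{3\alpha cs}{2|1-s^2|}=\frac92\,\frac{\alpha^2c^2}{|1-s^2|},
\ee
which gives $J_{\rm shell}$.

In a network of detonations the fluid ahead of every wall is at rest, because sound cannot overtake the walls. The same argument then applies to the whole network and confirms eq.~(\ref{eq:Jdet}). It does not apply to deflagrations, whose walls move through the flow of their neighbours.

\section{The high frequency tail}

The singularities of $G$ on the cone $|t|=\rho$, away from its tip, affect the large frequency behaviour only along $\ell=|\omega|$. For $s\ne1$ the tail is therefore set by the expansion of $G$ about the origin in homogeneous terms. A term of degree $n$ contributes $\omega^{-4-n}$ to $\hat G$.

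Let $m(t,\rho)$ be the average of $\frac12|t-\mathbf n\cdot\boldsymbol\rho|$ over unit vectors $\mathbf n$. It equals $|t|/2$ for $\rho\le|t|$ and $(\rho^2+t^2)/4\rho$ otherwise. Equation~(\ref{eq:W}) gives $A=1+m+t^2/8$ up to third order, so
\be
G=\ln\big(2\cosh(t/2)\big)-m+\theta(\rho-|t|)\,\frac{(\rho^2-t^2)^2}{32\rho^2}+\dots
\ee
The first term is smooth. The second is a superposition of plane waves moving at the wall speed, so its transform vanishes for $\ell\neq|\omega|$.

In the third term we set $t=\rho x$ and use $\int_0^\infty\rho^4\sin(z\rho)\,d\rho=24/z^5$, understood as a finite part distribution. This gives
\be
\hat G(\omega,s\omega)\simeq\frac{3\pi}{s\,\omega^6}\;{\rm f.p.}\!\int_{-1}^1\frac{(1-x^2)^2}{(s+x)^5}\,dx .
\ee
After four integrations by parts, the integral is
\be
\frac{4s}{3(1-s^2)^2}+\frac{2s}{1-s^2}+\ln\left|\frac{1+s}{1-s}\right|,
\ee
which is eq.~(\ref{eq:tail}).

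\section{Non-Gaussian terms}

We first show that the fourth cumulant $K_4$ of $\psi$ is absolutely integrable over four times and three relative positions. Let $V_1,\dots,V_4$ be the past cones of the four points. For each non-empty $S\subset\{1,2,3,4\}$, consider the region lying in exactly those cones with $i\in S$. Let $p_S$ be the probability that it contains a nucleation. These events are independent, so $K_4$ is a fixed polynomial in the $p_S$.

This polynomial vanishes whenever the sets with $p_S\ne0$ fail to link all four points, since the points then split into two independent groups. Every monomial therefore contains a linking family of sets. Choose a spanning tree of the four points with each edge inside one of these sets. Each set is used at most three times. Also $p_S\le\min(1,n_{ij})$ for $i,j\in S$, where $n_{ij}$ is the expected number of nucleations in $V_i\cap V_j$. Hence
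\be
|K_4|\le{\rm const}\sum_{\rm trees}\;\prod_{\rm edges}n_{ij}^{1/3}.
\ee
Let $t_{\max}$ be the latest of the four times. Equation~(\ref{eq:W}) gives $n_{ij}\le{\rm const}\;e^{t_{\max}-(|t_{ij}|+\rho_{ij})/5}$. Writing $K_4$ in terms of the variables $1-\psi$ also shows that $|K_4|\le{\rm const}\,\exp(-e^{t_{\max}})$. The geometric mean of the two bounds is integrable, as claimed.

By eq.~(\ref{eq:amp}), the connected correlator of four sound amplitudes is then a momentum conserving delta function times a function bounded by ${\rm const}\;\alpha^4q_1q_2q_3q_4$. We impose a fixed short distance cutoff on the sound, as viscosity does. It drops out of eq.~(\ref{eq:conv}), which involves only $q\le k(1+c)/2c$.

A pair of sound waves enters the gravitational wave amplitude through
\be
E(\nu)=\int\frac{d\eta}{a}\,e^{i\nu\eta},\qquad\nu=k\pm cq\pm cp .
\ee
The modulus of $E$ is at most $2/|\nu|$, and at most $\ln a_{\rm end}/H$. Only $\nu=k-cq-cp$ can vanish, and it does so on a regular surface. The other choices of sign have $|\nu|\ge(1-c)k$. Hence $\int d^3q\,|E|$ grows only as $\ln(\beta/H)$.

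The connected term contains two such integrals and is $\mathcal O(\ln^2(\beta/H))$. The non-stationary Wick terms pair two different choices of sign and are $\mathcal O(\ln(\beta/H))$. The stationary Wick term contains $|E|^2\to2\pi\delta(\nu)\Upsilon/H$, which grows linearly with $\beta/H$ and gives eq.~(\ref{eq:conv}). The stress during the transition itself acts for a time of order $1/\beta$, and is also subleading.

\section{The slow wall spectrum}

Expanding the logarithm in eq.~(\ref{eq:G}) gives
\be
G=\sum_{n\ge1}\frac1n\left(\frac{W}{2\cosh(t/2)}\right)^n .
\ee
The $n$th term comes from the $n$th power of the overlap of the two cones. The overlap is a positive semidefinite kernel, and so are its powers. Every term therefore has a non-negative Fourier transform, and any truncation gives a lower bound on the sound spectrum and on eq.~(\ref{eq:gw}).

For $t\ge0$, the spatial integrals of the first two terms are
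\be
g^{(1)}=\frac{4\pi}3\,\frac{120+60t+12t^2+t^3}{1+e^t},\qquad
g^{(2)}=\frac\pi3\,\frac{39+39t+15t^2+2t^3}{(1+e^t)^2}.
\ee
They contribute $\sigma_n(\omega)=\omega^4\pi^{-2}\int_0^\infty g^{(n)}\cos(\omega t)\,dt$ to eq.~(\ref{eq:sigma}). Their contributions to $J_0$ are $\partial_t^4g^{(n)}(0)/2\pi$, which equal $16$ and $27/8$. Evaluating the transforms by hand gives
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\omega$ & 0.5 & 1 & 1.5 & 2 & 2.5 & 3\\
\hline
$\sigma_1$ & 2.2 & 8.7 & 9.4 & 6.3 & 3.2 & 1.4\\
$\sigma_2$ & 0.1 & 0.7 & 1.4 & 1.5 & 1.2 & 0.7\\
\hline
\end{tabular}
\end{center}
With these two terms, eq.~(\ref{eq:gw}) gives a maximum $\mathcal F\approx2.9\times10^2$ near $y=3$. The remaining terms carry about $11\%$ of the energy, mostly at higher frequency. Approximating them by rescaled copies of $\sigma_2$ raises the maximum by less than $10\%$. This last step is an estimate, and for this reason eq.~(\ref{eq:peak}) is quoted to one significant figure.

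\end{document}
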